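\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\REE}{\mathrm{REE}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Bi-cross-validation and the oracle rank\\ under heteroscedastic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Owen and Wang choose the number of factors by bi-cross-validation (BCV) of an early stopped, reweighted SVD. Their hold-out size comes from a theorem of Perry, which assumes white noise and weak factors. We analyze the method in the model it was built for. The noise variances are unknown and unequal, strong and weak factors occur together, the noise has only four moments, and the candidate rank is unrestricted. We find the limits of the true loss and of the realized BCV error. When all weak factors see the same average noise level, an explicit extension of Perry's formula characterizes the hold-out sizes that match the oracle. In general no formula can exist: for every aspect ratio there is one signal and one set of variances on which all positive held-in proportions fail. We then repair the method, by holding out a small block and inflating each predicted component. The repaired rule attains the oracle loss asymptotically, however the variances are aligned with the loadings.
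\end{abstract}

\section{Introduction}

The number of factors that best recovers a signal matrix is often smaller than the number present, because a weak factor can bring more noise than signal into the fit. Owen and Wang \cite{OW} estimate this oracle rank for data with heteroscedastic noise. They fit each rank by early stopping alternation (ESA) and compare the fits by bi-cross-validation (BCV) \cite{OP}.

Their theoretical support is Theorem~5.3 of \cite{OW}, which is due to Perry \cite{Perry}. It gives a hold-out size at which the minimizer of the expected BCV error tracks the oracle rank. That theorem is about the plain SVD, with equal variances and no strong factors. For ESA, unequal variances and strong factors, the evidence in \cite{OW} is from simulation.

The natural conjecture is that Perry's size, or some adjustment of it, also works in the heteroscedastic model. We settle this as follows.
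\begin{enumerate}
\item The true loss of ESA and the realized BCV error both have explicit limits (Theorems~\ref{thm:loss} and~\ref{thm:cv}). They depend on the variances through one number $\tau_j$ per factor, the average noise variance where that factor loads.
\item If the weak factors share a common $\tau$, the conjecture holds with a new formula for the hold-out size (Theorem~\ref{thm:size}). The case $\tau=1$ is Perry's formula.
\item In general the conjecture is false, even for a hold-out size chosen with knowledge of the signal and the variances (Theorem~\ref{thm:no}).
\item A modified BCV matches the oracle for all values of the $\tau_j$ (Theorem~\ref{thm:fix}). It does not need to estimate them.
\end{enumerate}

Section~\ref{sec:prob} states the model. Section~\ref{sec:lit} discusses earlier work and adapts the classification of factors to unequal variances. Section~\ref{sec:esa} treats ESA and Section~\ref{sec:bcv} treats BCV. Section~\ref{sec:ex} evaluates the formulas in some examples, and Section~\ref{sec:conc} lists what remains open. The random matrix arguments are in the Appendix.

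\section{Problem Formulation}\label{sec:prob}

We observe the $N\times n$ matrix
\[
Y=X+\Sigma^{1/2}E,\qquad \Sigma=\diag(\sigma_1^2,\dots,\sigma_N^2),
\]
where $X$ and $\Sigma$ are deterministic and unknown. Write the SVD of the whitened signal as
\[
\Sigma^{-1/2}X=\sqrt n\,UDV^\T,\qquad D=\diag(d_1,\dots,d_r).
\]
The columns of $U$ and $V$ are $u_j$ and $v_j$, and the rows of $U$ are $U_{i\cdot}$. Limits are taken as $n\to\infty$. The following assumptions hold throughout.
\begin{itemize}
\item[(A1)] The entries of $E$ are IID from a fixed law with mean $0$, variance $1$ and finite fourth moment, and $N/n\to\gamma\in(0,\infty)$.
\item[(A2)] The $\sigma_i^2$ are bounded away from $0$ and $\infty$. Units are chosen so that $\tr\Sigma=N$.
\item[(A3)] The rank $r\ge1$ is fixed and $d_1^2=O(N)$. For some $0\le s\le r$, we have $d_j\to\infty$ for $j\le s$ and $d_j^2\to\theta_j$ for $j>s$, with $\theta_{s+1}>\dots>\theta_r>0$.
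\item[(A4)] The factors are not sparse:
\[
\lim_{M\to\infty}\limsup_n\sum_i|U_{i\cdot}|^2\,1\{N|U_{i\cdot}|^2>M\}=0,
\]
and likewise for $V$ with $n$ in place of $N$.
\end{itemize}
We call the first $s$ factors strong. They may grow at different rates. Assumption (A4) is a uniform integrability condition, and it implies $\max_i|U_{i\cdot}|\to0$. Passing to a subsequence if needed, we suppose that the limits
\[
\tau_j=\lim u_j^\T\Sigma u_j
\]
exist. For $j>r$ we put $\theta_j=0$ and $\tau_j=1$.

Let $\hat X(k)$ be the ESA estimate of rank $k$, defined in Section~\ref{sec:esa}. Its loss is
\[
L(k)=n^{-1}\|\hat X(k)-X\|_F^2 .
\]
The oracle rank $k^*$ minimizes $L(k)$ over all $k$. As in \cite{OW}, the relative estimation error is $\REE(k)=L(k)/L(k^*)-1$. A selector $\hat k$ is \emph{efficient} if $\REE(\hat k)\to0$ in probability. It \emph{fails} if $\Pr(\REE(\hat k)>c)\to1$ for some $c>0$.

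\section{Literature review and factor taxonomy}\label{sec:lit}

\subsection{Earlier work}

Let $\rho$ be the fraction of entries in the held-in block. For $\Sigma=I$ and $s=0$, Perry's hold-out size is given by
\begin{equation}\label{eq:perry}
\rho=\frac{2\gamma}{(\mu^*)^2},\qquad
\mu^*=\frac{1+\gamma}2+\sqrt{\Bigl(\frac{1+\gamma}2\Bigr)^2+3\gamma}.
\end{equation}
This is a rearrangement of the formula in \cite{OW}. The number $\mu^*$ is the strength above which a factor lowers the loss of the truncated SVD; see also \cite{GD,Ona}. The singular vector limits behind it are in \cite{BGN}. Donoho, Gavish and Romanov \cite{DGR} attain the oracle loss of the unweighted SVD in correlated noise. They assume bounded signal strengths, uniformly random singular vectors and a known bound on the rank. The double cross-validation of \cite{ZXZ} aims at the true number of factors.

The closest work on the loss of a reweighted SVD is that of Leeb and Romanov \cite{LR} and Leeb \cite{Leeb}. They obtain limits of weighted inner products of singular vectors for Gaussian noise and bounded strengths, with $\Sigma$ known or consistently estimated. A parameter equivalent to $\tau_j$ appears in \cite{LR}, and for detectable factors in their setting, formula \eqref{eq:Delta} below follows from their results. We need it also for strong factors, for components at the edge of the noise spectrum, for non-Gaussian noise, and for the weights that ESA produces. Other ways to estimate variances in the presence of strong factors are given in \cite{LK,Landa}. We know of no earlier limit theory for ESA or for its BCV error.

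The inflation in Section~\ref{sec:fix} builds on an idea of Lee, Zou and Wright \cite{LZW}. They showed that principal component scores of new observations are shrunk toward zero, and they corrected for it. See also \cite{DLS}. In BCV this shrinkage occurs in the rows and the columns at once.

\subsection{Factor categories}

Define
\begin{equation}\label{eq:Delta}
\Delta(\theta,\tau)=\frac{\gamma(t+1)^2-\tau(t^2-\gamma)(t-1)}{t^2},\qquad t=\max(\theta,\sqrt\gamma).
\end{equation}
We will see that this is the change in loss from fitting a weak factor. It is positive for $\theta\le\max(1,\sqrt\gamma)$. For larger $\theta$ it has the sign of $\phi(\theta)-\tau$, where
\[
\phi(\theta)=\gamma\cdot\frac{\theta+1}{\theta-1}\cdot\frac{\theta+1}{\theta^2-\gamma}.
\]
On that range $\phi$ decreases strictly from $\infty$ to $0$, so $\phi(\theta)=\tau$ has a unique root $\theta^*(\tau)$. We have $\theta^*(1)=\mu^*$.

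In the terms of \cite{OW}, a weak factor is undetectable if $\theta\le\sqrt\gamma$, harmful if $\sqrt\gamma<\theta<\theta^*(\tau)$, and useful if $\theta>\theta^*(\tau)$. The last boundary now differs from factor to factor. A harmful factor can therefore come before a useful one, and the oracle rank depends on the sizes of the $\Delta(\theta_j,\tau_j)$ as well as their signs.

\section{Estimating $X$ given the rank $k$}\label{sec:esa}

A \emph{step of rank $k$} starts from a positive diagonal matrix $\hat\Sigma$. It forms the projection $P$ onto the top $k$ right singular vectors of $\hat\Sigma^{-1/2}Y$, and sets
\[
\hat X=YP,\qquad \hat\Sigma\leftarrow n^{-1}\diag\bigl((Y-\hat X)(Y-\hat X)^\T\bigr).
\]
ESA takes a fixed number $m$ of such steps; \cite{OW} recommends $m=3$. If some variance estimate vanishes, ESA is undefined at that rank, and we set its loss and its BCV error to $+\infty$.

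All of our results hold for either of the following two starts.
\begin{itemize}
\item[(S1)] \emph{The start of \cite{OW}.} Begin with the sample variances of the rows, and take $m\ge2$. Let $\nu_i$ be the variance of the entries in row $i$ of $X$, and let $q_i=\sigma_i^2/(\sigma_i^2+\nu_i)$. For this start we assume that, for some fixed $\kappa>0$ and all large $n$,
\begin{equation}\label{eq:edge}
\frac1n\sum_{i=1}^N\frac{q_i^2}{(q_{\max}+\kappa-q_i)^2}\ge1 .
\end{equation}
When ESA is run on a held-in block, we assume \eqref{eq:edge} for that block too, with probability tending to one.
\item[(S2)] \emph{A deflated start.} Begin with the sample variances. Take one preliminary step whose rank is the number of eigenvalues of $n^{-1}\hat\Sigma^{-1/2}YY^\T\hat\Sigma^{-1/2}$ above $2(1+\sqrt{N/n})^2$. Then take $m\ge1$ steps of rank $k$. No further assumption is needed.
\end{itemize}

\begin{rem}
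Condition \eqref{eq:edge} is an edge regularity condition of the kind used by El Karoui \cite{EK}. It is automatic when $s=0$, since then $q_i\to1$ uniformly. It rules out a few variables that the strong factors miss. Suppose for instance that $r=s=1$, $q_1=1$, and $q_i=\delta$ for $i>1$. The standardized data divided by $\sqrt n$ are then within $\sqrt\delta(1+\sqrt\gamma)+o_p(1)$ of a rank two matrix. A step of rank two therefore returns $\hat\sigma_1^2/\sigma_1^2\le\delta(1+\sqrt\gamma)^2+o_p(1)$. Start (S2) avoids this.
\end{rem}

\begin{prop}\label{prop:var}
Fix $k\ge s$. With probability tending to one ESA is defined at rank $k$. The variance estimates entering its last step, and those leaving it, satisfy $\max_i|\hat\sigma_i^2/\sigma_i^2-1|\to0$ in probability.
\end{prop}

\begin{thm}\label{thm:loss}
For each fixed $k\ge s$, $L(k)$ converges in probability to
\[
\ell(k)=\sum_{j\le s}(\tau_j+\gamma)+\sum_{s<j\le r}\tau_j\theta_j+\sum_{s<j\le k}\Delta(\theta_j,\tau_j).
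\]
For each $M$ there is a $K$ such that, with probability tending to one, $L(k)>M$ for all $k<s$ and all $k>K$.
\end{thm}

Both results are proved in the Appendix. Since $\tau\theta+\Delta(\theta,\tau)\ge\gamma$, the limit $\ell$ is positive. Its increments are positive for $j>r$, so its minimizers lie in $\{s,\dots,r\}$.

\section{Bi-cross-validatory choice of $k$}\label{sec:bcv}

\subsection{The limiting BCV curve}

Hold out $N_0$ rows and $n_0$ columns, chosen uniformly at random and independently of $E$. This gives blocks $Y_{00},Y_{01},Y_{10},Y_{11}$, with $Y_{00}$ held out and $Y_{11}$ of size $N_1\times n_1$. ESA applied to $Y_{11}$ returns $\hat X_{11}(k)$ and $\hat\Sigma_1$. The prediction of \cite{OW} is
\begin{equation}\label{eq:pred}
\hat X_{00}(k)=Y_{01}\bigl(\hat\Sigma_1^{-1/2}\hat X_{11}(k)\bigr)^+\hat\Sigma_1^{-1/2}Y_{10}.
\end{equation}
The BCV rank $\hat k$ minimizes $\|Y_{00}-\hat X_{00}(k)\|_F^2$ over all $k$, after averaging over a fixed number of splits. One split is allowed. Equivalently, $\hat k$ minimizes the average $\CV(k)$ over splits of
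\[
\frac{N}{N_0n_0}\Bigl(\|Y_{00}-\hat X_{00}(k)\|_F^2-\|Y_{00}-X_{00}\|_F^2\Bigr).
\]
We assume that
\begin{equation}\label{eq:hold}
\frac{N_1}N\to a\in(0,1],\quad \frac{n_1}n\to b\in(0,1],\quad
\frac{\min(N_0,n_0)}{\log n}\to\infty,\quad \frac{N_0n_0}n\to\infty .
\end{equation}
The last two conditions are automatic when $a,b<1$. Put $\rho=ab$ and
\begin{equation}\label{eq:Dab}
\Delta_{ab}(\theta,\tau)=
\frac{t\,\bigl[\gamma bt(at+1)-\tau(\rho t^2-\gamma)(bt+2\gamma)\bigr]}{(at+1)(bt+\gamma)^2},
\qquad t=\max\bigl(\theta,\sqrt{\gamma/\rho}\bigr).
\end{equation}

\begin{thm}\label{thm:cv}
For each fixed $k\ge s$, $\CV(k)$ converges in probability to
\[
\ell_{ab}(k)=\sum_{j\le s}\Bigl(\frac{\tau_j}a+\frac\gamma b\Bigr)+\sum_{s<j\le r}\tau_j\theta_j+\sum_{s<j\le k}\Delta_{ab}(\theta_j,\tau_j).
\]
For each $M$ there is a $K$ such that, with probability tending to one, $\CV(k)>M$ for all $k<s$ and all $k>K$.
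\end{thm}

The proof is in the Appendix. By Theorems~\ref{thm:loss} and~\ref{thm:cv}, with probability tending to one $k^*$ minimizes $\ell$ and $\hat k$ minimizes $\ell_{ab}$. Moreover,
\begin{equation}\label{eq:ree}
\REE(\hat k)=\frac{\ell(\hat k)}{\min_k\ell(k)}-1+o_p(1).
\end{equation}
It remains to compare two explicit curves.

\subsection{Which hold-out sizes work}

\begin{thm}\label{thm:size}
Suppose that $\tau_j=\tau$ for all weak factors, and write $\theta^*=\theta^*(\tau)$. If
\begin{equation}\label{eq:size}
\tau\,(\rho\,\theta^{*2}-\gamma)(b\theta^*+2\gamma)=\gamma b\theta^*(a\theta^*+1),
\end{equation}
then $\hat k$ is efficient. If also no $\theta_j$ equals $\theta^*$, then $\Pr(\hat k=k^*)\to1$. If \eqref{eq:size} does not hold, then $\hat k$ fails on rank one signals with this $\tau$, for all $\theta_1$ in a nonempty open interval. Equation \eqref{eq:size} always has a solution with $a=b<1$.
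\end{thm}

\begin{proof}
The increment $\Delta_{ab}(\theta,\tau)$ is positive for $\theta\le\sqrt{\gamma/\rho}$. For larger $\theta$ it has the sign of $\phi_{ab}(\theta)-\tau$, where
\[
\phi_{ab}(\theta)=\frac{\gamma b}{b\theta+2\gamma}\cdot\frac{a+1/\theta}{\rho-\gamma/\theta^2}.
\]
On that range $\phi_{ab}$ decreases strictly from $\infty$ to $0$. So $\Delta_{ab}(\cdot,\tau)$ changes sign exactly once, and \eqref{eq:size} says that it does so at $\theta^*$. In that case $\ell$ and $\ell_{ab}$ have the same minimizers, because the $\theta_j$ decrease. The minimizer is unique unless some $\theta_j=\theta^*$. If the two sign changes differ, any $\theta_1$ strictly between them gives the two curves different unique minimizers. Now use \eqref{eq:ree}.

Finally, $\phi_{aa}(\theta^*)\to\infty$ as $a\downarrow\sqrt\gamma/\theta^*$. Also $\phi_{11}(\theta^*)<\phi(\theta^*)=\tau$, since $\theta(\theta-1)<(\theta+1)(\theta+2\gamma)$. The intermediate value theorem gives a solution.
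\end{proof}

For $\tau=1$ and $\theta\ge\sqrt{\gamma/\rho}$ the increments simplify to
\begin{equation}\label{eq:white}
\Delta(\theta,1)=1+\gamma+\frac{3\gamma}\theta-\theta,\qquad
\Delta_{ab}(\theta,1)=\frac{\theta(2\gamma-\rho\theta^2)}{(a\theta+1)(b\theta+\gamma)},
\end{equation}
and \eqref{eq:size} becomes Perry's formula \eqref{eq:perry}. For $\tau\ne1$ the shape of the hold-out matters as well as its area.

A common $\tau$ arises when the loadings are unrelated to the variances. Suppose that the column space of $X$ is that of a matrix with IID rows having a finite nonsingular second moment. By the law of large numbers, $U^\T\Sigma U$ is then asymptotically the harmonic mean of the $\sigma_i^2$ times the identity. Without a common $\tau$ there is no right size.

\begin{thm}\label{thm:no}
Let $\gamma\in(0,\infty)$.
\begin{itemize}
\item[(i)] Suppose that $\liminf N^{-1}\sum_i(\sigma_i^2-1)^2>0$. For every $(a,b)\in(0,1]^2$ there is a rank one signal on which $\hat k$ fails.
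\item[(ii)] There is one sequence $(X,\Sigma)$, satisfying (A2)--(A4) with $s=0$, on which $\hat k$ fails for every $(a,b)\in(0,1]^2$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $w=N^{-1}\sum_i(\sigma_i^2-1)^2$. For $\tau$ near $1$, the vector $u$ with squared entries $\{1+(\tau-1)(\sigma_i^2-1)/w\}/N$ is a unit vector. It satisfies (A4), and $u^\T\Sigma u=\tau$. If \eqref{eq:size} held for all these $\tau$, the rational functions $\phi$ and $\phi_{ab}$ would agree on an interval, and hence everywhere. But $\phi(0)=1$ and $\phi_{ab}(0)=0$. So Theorem~\ref{thm:size} gives a signal on which $\hat k$ fails.

(ii) Let $h=1+\gamma+(\sqrt2-1)\min(1,\gamma)$. If $\rho\le1/2$, then $1/a+\gamma/b\ge h$. So by \eqref{eq:white}, whenever $\gamma/\theta^2\le\rho\le1/2$,
\[
\theta+\Delta_{ab}(\theta,1)\ge\theta-\frac{\theta}{(1+\frac1{a\theta})(1+\frac\gamma{b\theta})}\ge\frac{h\theta}{h+\theta}.
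\]
Since $h>1+\gamma$, we can fix a large $\theta>2\sqrt\gamma$ and a $\delta>0$ such that $\Delta(\theta,1)<-\delta$ and
\begin{equation}\label{eq:gap}
\Delta_{ab}(\theta,1)\ge\Delta(\theta,1)+2\delta\qquad\text{whenever }\gamma/\theta^2\le\rho\le1/2 .
\end{equation}
Choose an integer $p$ and $\xi\in(0,\gamma)$ with $p(\gamma-\xi)=-\Delta(\theta,1)-\delta$.

Take $r=p+2$ factors. The first $p$ have large distinct strengths $\theta_j$ and $\tau_j=\xi/\theta_j$. The last two have $(\theta_j,\tau_j)$ equal to $(\theta,1)$ and $(2\sqrt\gamma,1)$. As $\theta_j\to\infty$,
\begin{equation}\label{eq:quiet}
\Delta(\theta_j,\xi/\theta_j)\to\gamma-\xi,\qquad
\Delta_{ab}(\theta_j,\xi/\theta_j)\to\gamma/b-\xi,
\end{equation}
uniformly over $\rho\ge\gamma/\theta^2$. Fix $\theta_1,\dots,\theta_p$ large enough. Then the first $p$ increments of $\ell$ are positive, $\ell(p+1)-\ell(0)$ is close to $-\delta$, and all later increments are positive. So $p+1$ is the unique minimizer of $\ell$.

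It never minimizes $\ell_{ab}$. If $\rho>1/2$, then $\Delta_{ab}(2\sqrt\gamma,1)<0$, so $p+2$ is better. If $\rho<\gamma/\theta^2$, then $\Delta_{ab}(\theta,1)>0$, so $p$ is better. In the remaining range, \eqref{eq:gap} and \eqref{eq:quiet} give $\ell_{ab}(p+1)-\ell_{ab}(0)\ge\delta/2$, so $0$ is better.

To realize these $\tau_j$, let half of the variances be $\epsilon$ and half be $2-\epsilon$, with $\epsilon\le\min_j\tau_j$. (If $N$ is odd, let one variance be $1$.) Take orthonormal families $u_j'$ and $u_j''$ with entries $O(N^{-1/2})$, supported on the two halves. Then $u_j=\sqrt{1-w_j}\,u_j'+\sqrt{w_j}\,u_j''$ has the required $\tau_j$ for a suitable $w_j\in[0,1]$.
\end{proof}

\subsection{Inflating the predictions}\label{sec:fix}

Two things separate $\ell_{ab}$ from $\ell$. The held-in block is smaller than $Y$, and a predicted component is smaller than the same component fitted in sample. Perry's size plays these two effects against each other, and the balance depends on $\tau$. We remove them one at a time.

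Let $\gamma_1=N_1/n_1$. Let $\sqrt{n_1}\,\eta_j$ and $\hat v_j$, for $j\le k$, be the singular values and right singular vectors in the last step of ESA on $Y_{11}$. Let $\hat\theta_j\ge\sqrt{\gamma_1}$ solve
\[
(\hat\theta_j+1)(\hat\theta_j+\gamma_1)/\hat\theta_j=\max\bigl\{\eta_j^2,(1+\sqrt{\gamma_1})^2\bigr\},
\]
and put $\lambda_j=(1+1/\hat\theta_j)(1+\gamma_1/\hat\theta_j)$. The \emph{inflated} prediction is
\begin{equation}\label{eq:infl}
\tilde X_{00}(k)=Y_{01}\Bigl(\sum_{j\le k}\lambda_j\hat v_j\hat v_j^\T\Bigr)
\bigl(\hat\Sigma_1^{-1/2}\hat X_{11}(k)\bigr)^+\hat\Sigma_1^{-1/2}Y_{10}.
\end{equation}
It does not involve $Y_{00}$, and it needs no additional SVD. Define $\widetilde\CV(k)$ and its minimizer $\tilde k$ as before, with $\tilde X_{00}$ in place of $\hat X_{00}$.

\begin{thm}\label{thm:fix}
Let \eqref{eq:hold} hold with $a=b=1$, for example with $N_0=\lfloor N/\log N\rfloor$ and $n_0=\lfloor n/\log n\rfloor$. Then $\widetilde\CV(k)-L(k)\to0$ in probability for every fixed $k\ge s$, and $\tilde k$ is efficient. If $\ell$ has a unique minimizer, then $\Pr(\tilde k=k^*)\to1$.
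\end{thm}

The proof is in the Appendix. The inflated criterion estimates the whole loss curve up to an additive term that does not depend on $k$. This is why it copes with harmful factors that come before useful ones.

\begin{rem}
Both changes are needed. Theorem~\ref{thm:no} includes $a=b=1$, so a small hold-out alone is not enough. Conversely, let $\gamma\ge1$ and $\rho<1$. A factor with $\sqrt\gamma<\theta<\sqrt{\gamma/\rho}$ is useful when its $\tau$ is large. It is undetectable in $Y_{11}$, so rescaling the predicted components cannot reveal it.
\end{rem}

\section{Examples}\label{sec:ex}

The numbers in this section come from the limit formulas.

Let $\gamma=1$ and $a=b$, so that Perry's size is $\rho=2/9\approx0.222$. The mildly heteroscedastic simulations in \cite{OW} use inverse gamma variances with harmonic mean $2/3$, and loadings drawn independently of them. For $\tau=2/3$ we get $\theta^*=(7+\sqrt{57})/4\approx3.64$, and \eqref{eq:size} gives $\rho\approx0.215$. With Perry's size, BCV switches at $\theta\approx3.58$. The discrepancy is small, which is consistent with the good performance reported there.

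The discrepancy is larger for a factor that loads on quiet variables. With the same hold-out and $\theta=10$, we have $\phi(10)\approx0.136$ and $\phi_{ab}(10)\approx0.189$. A single factor with $\tau=0.18$ is then useful, but BCV drops it, and the REE tends to about $0.28$.

More generally, take one factor with $\tau=\xi/\theta$, where $\gamma<\xi<\gamma/b$ and $\theta$ is large. By \eqref{eq:quiet}, BCV chooses rank $0$ and has limiting loss $\xi$. The oracle's limiting loss is close to $\gamma$. So the limiting REE can be arbitrarily close to $1/b-1$. For the square held-in block recommended in \cite{OW}, this is about $1.1$ at $\gamma=1$ and $4.6$ at $\gamma=0.2$. In all of these examples the inflated rule has $\REE\to0$.

\section{Conclusion}\label{sec:conc}

Perry's theorem extends to ESA, strong factors and unequal variances when the weak factors see a common noise level, provided that the hold-out size is changed to \eqref{eq:size}. Beyond that case, tuning the hold-out cannot make BCV efficient, but inflating the predictions can.

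We have kept the rank fixed and the weak strengths distinct. We have also assumed bounded variances, a fixed number of splits, and the hold-out sizes in \eqref{eq:hold}. This leaves out inverse gamma variances, and the single held-out row or column that \cite{OW} uses at extreme aspect ratios. We have not studied the finite sample behavior of the inflated rule.

\appendix
\section{Appendix}

Here limits, $o(1)$ and $O(1)$ are in probability, and $\|\cdot\|$ is the operator norm. The letters $c$ and $C$ without subscripts denote positive constants.

\subsection{Random matrix facts}

Let $G=E/\sqrt n$ have rows $g_i^\T$, and let $\Gamma=\binom{G}{I_n}$. Call a deterministic matrix $Q=\diag(q_1,\dots,q_N)$ \emph{admissible} if $0<q_i\le C$ for all $i$ and $q_i\ge c$ for at least $cN$ indices. The function
\[
F_Q(x)=x+\frac1n\sum_i\frac{xq_i}{x-q_i},\qquad x>q_{\max},
\]
is convex. Let $e_Q$ be its minimum. For $z>e_Q$, let $x_Q(z)$ be the larger root of $F_Q(x)=z$, and put $R_Q(z)=(zI-G^\T QG)^{-1}$.

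\begin{lem}\label{lem:rmt}
Assume (A1) and let $Q$ be admissible.
\begin{itemize}
\item[(i)] $\|G\|\to1+\sqrt\gamma$ and $\max_i\bigl||g_i|-1\bigr|\to0$. For deterministic unit vectors $v$, $\max_i|g_i^\T v|\to0$.
\item[(ii)] $\|G^\T QG\|\le e_Q+o(1)$. If the minimizer of $F_Q$ is at least $q_{\max}+\kappa$, then for fixed $j$ the $j$th largest eigenvalue of $G^\T QG$ is $e_Q+o(1)$.
\item[(iii)] Fix $\eta>0$ and write $x=x_Q(z)$. Uniformly over $z\in[e_Q+\eta,C]$, and over any deterministic family of $O(n)$ pairs of bounded vectors $f,f'$,
\[
f^\T\Gamma R_Q(z)\Gamma^\T f'=f^\T\diag\bigl((xI-Q)^{-1},\,x^{-1}I\bigr)f'+o(1).
\]
\end{itemize}
\end{lem}

\begin{proof}
The limit of $\|G\|$ is from \cite{YBK}. Let $G^M$ be formed from the entries of $E$ truncated at $M$ and standardized. The same result, applied to $G-G^M$, gives $\|G-G^M\|\le\delta_M+o(1)$, where $\delta_M\to0$ as $M\to\infty$. The rest of (i) follows from Hoeffding's inequality for $G^M$.

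By \cite{SC}, $e_Q$ is the right endpoint of the support of the generalized Marchenko--Pastur law for $Q$ and $N/n$. The Stieltjes transform of that law at $z>e_Q$ is $-1/x_Q(z)$. Pass to a subsequence on which $e_Q$, $q_{\max}$ and the empirical law of the $q_i$ converge. By \cite[Theorem 1.1]{BS}, a closed interval that stays away from these supports eventually contains no eigenvalue of $G^\T QG$. Since $\|G^\T QG\|\le C\|G\|^2$, the upper bound in (ii) follows. Under the extra hypothesis, $F_Q$ and its derivative converge uniformly near the minimizer. Hence $e_Q$ converges to the right endpoint of the limiting spectral law, and a positive fraction of the eigenvalues exceeds $e_Q-\eta$ for each $\eta>0$.

For (iii) we use the anisotropic law outside the spectrum of Knowles and Yin \cite[Section 3]{KY}. Take bounded entries, replace $z$ by $z+\mathrm{i}n^{-1/2}$, and let $\mathfrak m=-1/x$ be the Stieltjes transform there. The law says that each deterministic bounded bilinear form of
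\[
\begin{pmatrix}Q^{-1}&0\\0&I\end{pmatrix}
\left[\begin{pmatrix}-Q^{-1}&G\\G^\T&-zI\end{pmatrix}^{-1}
-\begin{pmatrix}-Q(I+\mathfrak mQ)^{-1}&0\\0&\mathfrak mI\end{pmatrix}\right]
\begin{pmatrix}Q^{-1}&0\\0&I\end{pmatrix}
\]
is at most $n^{-c}$, outside an event of probability smaller than any power of $n$. By Schur complements, this matrix equals $\diag((xI-Q)^{-1},x^{-1}I)-\Gamma R_Q(z)\Gamma^\T$. By (ii), with probability tending to one it is Lipschitz in $z$ and in $G$ on the range considered. So we may return to real $z$, take a union bound, and let $M\to\infty$.
\end{proof}

\subsection{The variance estimates}

ESA commutes with rescaling of the rows. We therefore work with
\[
H=n^{-1/2}\Sigma^{-1/2}Y=Z+G,\qquad Z=UDV^\T,\qquad W=\Sigma^{1/2}\hat\Sigma^{-1/2}.
\]
A step computes the SVD $WH=\sum_j\zeta_j\hat u_j\hat v_j^\T$ and the projection $P=P_k=\sum_{j\le k}\hat v_j\hat v_j^\T$. It returns
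\[
\hat X=\sqrt n\,\Sigma^{1/2}HP,\qquad \hat\sigma_i^2/\sigma_i^2=|(I-P)h_i|^2,
\]
where $h_i^\T$ is row $i$ of $H$. Put
\[
c_j=DV^\T\hat v_j,\qquad c_j'=DU^\T W\hat u_j .
\]
Let $U_S$ and $V_S$ hold the first $s$ columns of $U$ and $V$. In this subsection and the next we use only $U^\T U\to I$ and $V^\T V\to I$, instead of exact orthonormality. The results will then apply to held-in blocks.

Suppose that $W^2=Q(I+o(1))$, where $Q$ is admissible and $U^\T QU\succeq cI$. The matrix $W$ may depend on $G$ in any way. Since $WH$ is within $O(1)$ of its strong part, $\zeta_s\to\infty$ and $\zeta_{s+1}=O(1)$. For $j\le s$, the vector $\hat v_j$ is within $o(1)$ of the span of $V_S$. Also $\|WZ(I-P_s)\|\le\zeta_{s+1}+\|WG\|$, so
\begin{equation}\label{eq:Psi}
\Psi:=DV^\T(I-P_s)=O(1).
\end{equation}
For $j>s$, \eqref{eq:Psi} shows that $c_j=O(1)$. The equation $H^\T W^2H\hat v_j=\zeta_j^2\hat v_j$ reads
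\[
G^\T W^2(Uc_j+G\hat v_j)+\zeta_jVc_j'=\zeta_j^2\hat v_j .
\]
So $\zeta_jc_j'=O(1)$ as well, and
\begin{equation}\label{eq:eig}
(\zeta_j^2I-G^\T QG)\hat v_j=\Gamma^\T f+o(1),\qquad f=\binom{QUc_j}{\zeta_jVc_j'}.
\end{equation}
The vector $f$ is a bounded combination of $2r$ deterministic vectors, so Lemma~\ref{lem:rmt}(iii) applies to it.

\begin{lem}\label{lem:step}
In this setting let $x_0\ge q_{\max}+\kappa$ be deterministic. Let $k\ge s$ be bounded and possibly random, and suppose that $\zeta_j^2\ge F_Q(x_0)-o(1)$ for $s<j\le k$. Then $\max_i\bigl||(I-P_k)h_i|-1\bigr|\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:Psi} and $\max_i|U_{i\cdot}|\to0$, the rows of $Z(I-P_k)$ tend to zero uniformly. By Lemma~\ref{lem:rmt}(i), it remains to show that $\max_i|g_i^\T\hat v_j|\to0$ for $j\le k$. For $j\le s$ this also follows from Lemma~\ref{lem:rmt}(i).

For $j>s$, fix $\eta>0$ and let $z=\zeta_j^2+2\eta$ and $R=R_Q(z)$. With probability tending to one, $\|R\|\le1/\eta$ and $x=x_Q(z)\ge x_0$. By \eqref{eq:eig},
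\[
\hat v_j=2\eta R\hat v_j+R\Gamma^\T f+o(1).
\]
Lemma~\ref{lem:rmt}(iii) gives, uniformly in $i$,
\begin{align*}
g_i^\T R\Gamma^\T f&=\frac{q_iU_{i\cdot}c_j}{x-q_i}+o(1)=o(1),\\
|2\eta g_i^\T R\hat v_j|&\le2\eta\,(g_i^\T Rg_i)^{1/2}\|R\|^{1/2}\le2\sqrt{\eta/\kappa}+o(1).
\end{align*}
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
The centered rows of $Z$ lie in a deterministic space of dimension at most $r$. So by Lemma~\ref{lem:rmt}(i), the sample variance of row $i$ of $Y$ is $(\sigma_i^2+\nu_i)(1+o(1))$, uniformly in $i$. The first weights thus satisfy $W^2=Q(I+o(1))$, with the $q_i$ of (S1).

Choose $M$ large. By (A4), the rows with $N|U_{i\cdot}|^2\le M$ make up at least half of all rows, and they contribute at least $I/2$ to $U^\T U$. On these rows $\nu_i/\sigma_i^2\le d_1^2M/N=O(1)$. Hence $Q$ is admissible and $U^\T QU\succeq cI$.

For (S1), condition \eqref{eq:edge} says that $F_Q'(q_{\max}+\kappa)\le0$. So the minimizer $x_0$ of $F_Q$ is at least $q_{\max}+\kappa$. By Weyl's inequality, $\zeta_j$ is at least the $(j+r)$th singular value of $WG$. Lemma~\ref{lem:rmt}(ii) then gives $\zeta_j^2\ge F_Q(x_0)-o(1)$, and Lemma~\ref{lem:step} applies to the first step.

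For (S2), take $x_0=1+\sqrt{N/n}$. Since $Q\preceq I$, we have $F_Q(x_0)\le F_I(x_0)=(1+\sqrt{N/n})^2$, which is below every retained $\zeta_j^2$. The preliminary rank lies between $s$ and $r$ with probability tending to one. So Lemma~\ref{lem:step} applies to the preliminary step.

In both cases the updated weights are $I+o(1)$. Each later step is covered by the argument for (S1) with $Q=I$.
\end{proof}

\subsection{Singular vectors and the loss}

Let $J=\diag(I_s,0)$ and $D_w=\diag(0,\dots,0,\sqrt{\theta_{s+1}},\dots,\sqrt{\theta_r})$, both of size $r\times r$. Let $\mathbf e_j$ be the $j$th coordinate vector in $\mathbb R^r$, with $\mathbf e_j=0$ for $j>r$.

\begin{lem}\label{lem:vec}
Suppose that $W=I+o(1)$.
\begin{itemize}
\item[(a)] We have $P_s=V_SV_S^\T+o(1)$ and $\Psi\Psi^\T\to J+D_w^2$. Also
\[
\sum_{j\le s}\frac{c_jc_j^\T}{\zeta_j^2}\to J,\qquad
\sum_{j\le s}\frac{c_j'c_j'^\T}{\zeta_j^2}\to J,\qquad
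\sum_{j\le s}\frac{c_jc_j'^\T}{\zeta_j}-D\to-D_w .
\]
\item[(b)] Fix $j>s$, let $t=\max(\theta_j,\sqrt\gamma)$, and let $\alpha,\beta\ge0$ and $z$ be given by
\[
z=\frac{(t+1)(t+\gamma)}t,\qquad \alpha^2=\frac{t^2-\gamma}{t+1},\qquad \beta^2=\frac{t^2-\gamma}{t+\gamma}.
\]
Then $\zeta_j^2\to z$. For a suitable common sign of $(\hat u_j,\hat v_j)$, we have $c_j\to\alpha\mathbf e_j$ and $c_j'\to\beta\mathbf e_j$. Moreover,
\[
|\Sigma^{1/2}G\hat v_j|^2\to\frac{\tau_j\alpha^2+\gamma(t+1)^2}{t^2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Second moment calculations give $U^\T GV\to0$ and $U^\T GG^\T U\to I$. The top $s$ left and right singular spaces of $WH$ approach the spans of $U_S$ and $V_S$. For $j\le s$ we have $Uc_j/\zeta_j=\hat u_j+o(1)$ and $Vc_j'/\zeta_j=\hat v_j+o(1)$. This gives the two limits equal to $J$.

The matrix $H(I-P_s)$ is bounded, and $\hat u_j^\T WH(I-P_s)=0$ for $j\le s$. Hence $U_S^\T H(I-P_s)=o(1)$. So the first $s$ rows of $\Psi$ are $-U_S^\T G+o(1)$. For $l>s$, row $l$ of $\Psi$ is $d_lv_l^\T+o(1)$. Thus $\Psi\Psi^\T\to J+D_w^2$ and $\Psi V\to D_w$. Since $Vc_j'=\zeta_j\hat v_j-G^\T W\hat u_j$,
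\[
\Bigl(\sum_{j\le s}\frac{c_jc_j'^\T}{\zeta_j}-D\Bigr)V^\T=-\Psi-\sum_{j\le s}\frac{c_j}{\zeta_j}\,\hat u_j^\T WG .
\]
Multiplying on the right by $V$ gives the last limit.

(b) \emph{Singular values.} The singular values of $WH$ are those of $H$ times $1+o(1)$. Fix $t'>\sqrt\gamma$, different from every $\theta_l$, and let $\zeta^2=(t'+1)(t'+\gamma)/t'$. Then $x_I(\zeta^2)\to t'+1$. By Lemma~\ref{lem:rmt}(iii) and block inversion,
\[
\mathcal K:=\begin{pmatrix}U&0\\0&V\end{pmatrix}^{\!\T}
\begin{pmatrix}\zeta I&-G\\-G^\T&\zeta I\end{pmatrix}^{-1}
\begin{pmatrix}U&0\\0&V\end{pmatrix}
\to\diag\Bigl(\frac{t'+1}{t'\zeta}I,\ \frac\zeta{t'+1}I\Bigr).
\]
The inverted matrix is positive definite with probability tending to one. So the number of singular values of $H$ above $\zeta$ is the number of positive eigenvalues of $\bigl(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\bigr)-\mathcal K^{-1}$. Multiply this matrix on both sides by $\diag(D,D)^{-1/2}$. The result converges to a direct sum of $2\times2$ blocks with nonpositive diagonals and determinants $t'/\theta_l-1$, where $\theta_l=\infty$ for $l\le s$. The count therefore tends to $\#\{l:\theta_l>t'\}$. Weyl's inequality and Lemma~\ref{lem:rmt}(ii) give $\zeta_j\ge1+\sqrt\gamma-o(1)$. Together these show that $\zeta_j^2\to z$.

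From now on write $y=\hat v_j$, and take $f$ from \eqref{eq:eig} with $Q=I$.

\emph{Direction when $\theta_j>\sqrt\gamma$.} Here $y=R_I(z)\Gamma^\T f+o(1)$. Lemma~\ref{lem:rmt}(iii) gives $V^\T y=\zeta_jc_j'/(t+1)+o(1)$ and $U^\T Gy=c_j/t+o(1)$. Since $\zeta_jU^\T W\hat u_j=U^\T W^2(Uc_j+Gy)$, we obtain
\[
D^{-1}c_j=\frac{\zeta_jc_j'}{t+1}+o(1),\qquad
D^{-1}\zeta_jc_j'=\frac{t+1}t\,c_j+o(1).
\]
These equations force the strong coordinates of both vectors to vanish in the limit. They do the same for each weak coordinate $l$ with $\theta_l\ne t$. So for some bounded $\alpha_n\ge0$, after a choice of sign,
\begin{equation}\label{eq:dir}
c_j=\alpha_n\mathbf e_j+o(1),\qquad \zeta_jc_j'=\frac{t+1}{\sqrt t}\,\alpha_n\mathbf e_j+o(1).
\end{equation}

\emph{Direction when $\theta_j\le\sqrt\gamma$.} Now $z=(1+\sqrt\gamma)^2$. Let $R=R_I(z+\eta)$ and $R'=R_I(z+2\eta)$. By \eqref{eq:eig}, $R\Gamma^\T f=y-\eta Ry+o(1)$, which has length at most $2+o(1)$. Since $R-R'\preceq\eta R^2$,
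\[
f^\T\Gamma(R-R')\Gamma^\T f\le4\eta+o(1).
\]
The identity $(t'+1)(t'+\gamma)/t'-z=(t'-\sqrt\gamma)^2/t'$ shows that $x_I(z+2\eta)-x_I(z+\eta)$ has exact order $\sqrt\eta$. So by Lemma~\ref{lem:rmt}(iii), the left side above is at least $c\sqrt\eta\,|f|^2-o(1)$. Letting $\eta\to0$ gives $f\to0$. Thus \eqref{eq:dir} holds with $\alpha_n=0$.

\emph{Quadratic forms.} Let $A$ be a bounded deterministic diagonal matrix, and let $\bar A=\tr A/N$. For small $\epsilon$ of either sign, put
\[
Q_\epsilon=I+\epsilon A,\qquad z_\epsilon=F_{Q_\epsilon}(t+1),\qquad M_\epsilon=z_\epsilon I-G^\T Q_\epsilon G .
\]
Then $z_\epsilon=z_0+\epsilon\gamma\bar A(t+1)^2/t^2+O(\epsilon^2)+o(1)$, and $z_0\to z$. Let $\omega=y^\T\Gamma^\T f$. By \eqref{eq:eig}, $y^\T M_0y=\omega+o(1)$. We claim that
\begin{equation}\label{eq:var}
y^\T M_\epsilon y\ge\omega-\epsilon\,\alpha_n^2u_j^\T Au_j/t^2-O(\epsilon^2)-o(1),
\end{equation}
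where the middle term is omitted if $\alpha_n=0$.

If $\theta_j\le\sqrt\gamma$, then $\omega\to0$, and \eqref{eq:var} follows from Lemma~\ref{lem:rmt}(ii) because $z_\epsilon\ge e_{Q_\epsilon}$. If $\theta_j>\sqrt\gamma$, then for small $\epsilon$ the number $z_\epsilon-e_{Q_\epsilon}$ is bounded away from zero and $x_{Q_\epsilon}(z_\epsilon)=t+1$. So $M_\epsilon\succ0$ with probability tending to one, and
\[
y^\T M_\epsilon y\ge2\omega-f^\T\Gamma M_\epsilon^{-1}\Gamma^\T f .
\]
By Lemma~\ref{lem:rmt}(iii) and \eqref{eq:dir},
\[
f^\T\Gamma M_\epsilon^{-1}\Gamma^\T f=\alpha_n^2\Bigl(u_j^\T(tI-\epsilon A)^{-1}u_j+\frac{t+1}t\Bigr)+o(1).
\]
At $\epsilon=0$ this quantity is $\omega+o(1)$, so $\omega=\alpha_n^2(t+2)/t+o(1)$. Expanding in $\epsilon$ proves \eqref{eq:var}.

Now $y^\T M_\epsilon y=\omega+z_\epsilon-z_0-\epsilon\,y^\T G^\T AGy+o(1)$. Use \eqref{eq:var} with both signs of $\epsilon$, and let $\epsilon\to0$. This gives
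\begin{equation}\label{eq:quad}
y^\T G^\T AGy=\frac{\alpha_n^2u_j^\T Au_j+\gamma\bar A(t+1)^2}{t^2}+o(1).
\end{equation}
Take $A=I$ and compare with $z-|Gy|^2=\alpha_n^2(t+2)/t+o(1)$. It follows that $\alpha_n^2\to(t^2-\gamma)/(t+1)$. Then \eqref{eq:dir} gives the limits of $c_j$ and $c_j'$, and $A=\Sigma$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Fix $k\ge s$. By Proposition~\ref{prop:var}, Lemma~\ref{lem:vec} applies to the last step. Since $HP-Z=GP-Z(I-P)$ is an orthogonal decomposition,
\[
L(k)=\|\Sigma^{1/2}GP_s\|_F^2+\tr(U^\T\Sigma U\,\Psi\Psi^\T)
+\sum_{s<j\le k}\bigl(|\Sigma^{1/2}G\hat v_j|^2-c_j^\T U^\T\Sigma Uc_j\bigr).
\]
The first term tends to $s\gamma$, because $V^\T G^\T\Sigma GV\to\gamma I$. The second tends to $\sum_{j\le s}\tau_j+\sum_{s<j\le r}\tau_j\theta_j$. The $j$th summand tends to $\Delta(\theta_j,\tau_j)$.

For $k<s$, the Eckart--Young theorem gives $L(k)\ge cd_s^2\to\infty$.

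For large $k$ we prove a bound that holds for arbitrary positive weights $W=\diag(w_i)$. Work on the event $\min_i|g_i|\ge5/6$, whose probability tends to one. Let
\[
\mathcal L=\|HP-Z\|_F^2,\qquad \mathcal I=\{i:|(I-P)h_i|<1/2\}.
\]
Row $i$ of $HP-Z$ is the transpose of $g_i-(I-P)h_i$. For $i\in\mathcal I$ it has length at least $1/3$, so $|\mathcal I|\le9\mathcal L$. For $i\notin\mathcal I$ we have $w_i/2\le\|WH(I-P)\|\le\zeta_k$.

Let $y$ be a unit vector in the range of $P$ that is orthogonal to the columns of $V$ and to $g_i$ for all $i\in\mathcal I$. Then
\[
\zeta_k^2\le|WHy|^2=\sum_{i\notin\mathcal I}w_i^2(g_i^\T y)^2\le4\zeta_k^2|Gy|^2 .
\]
Here $\zeta_k>0$ whenever ESA is defined. Such vectors $y$ span a space of dimension at least $k-r-|\mathcal I|$. Hence $\mathcal L\ge\|GP\|_F^2\ge(k-r-9\mathcal L)/4$, which gives $\mathcal L\ge(k-r)/13$. By (A2), $L(k)\ge c(k-r)$ for all $k$ at once.
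\end{proof}

\subsection{Proof of Theorems~\ref{thm:cv} and~\ref{thm:fix}}

It is enough to treat one split. We handle both predictions together, taking $\lambda_j=1$ for \eqref{eq:pred}. In both cases $\lambda_j\ge1$. Subscripts $0$ and $1$ refer to the held-out and held-in parts.

\medskip\noindent\emph{The split.} We have
\begin{equation}\label{eq:split}
\frac N{N_0}U_0^\T\Sigma_0U_0-U^\T\Sigma U\to0,\qquad
\frac{\tr\Sigma_0}{N_0}\to1,\qquad
\frac n{n_0}V_0^\T V_0\to I .
\end{equation}
Indeed, rows with $N|U_{i\cdot}|^2\le M$ contribute a sampling variance of $O(M^2/N_0)$. By (A4), the remaining rows contribute a term of small mean. The other two limits are proved in the same way, as are $U_1^\T U_1\to aI$ and $V_1^\T V_1\to bI$. We condition on the split. By passing to subsequences, we may treat these limits as deterministic.

Let $W$ be the weights in the last step on $H_{11}$, and let $W'$ be the final weights. Let $\zeta_j,\hat u_j,\hat v_j$ and $P$ come from $WH_{11}$, and let $\hat U,\hat V$ hold the first $k$ singular vectors. The prediction equals $\sqrt n\,\Sigma_0^{1/2}H_{01}BH_{10}$, where
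\[
B=\Bigl(\sum_{j\le k}\lambda_j\hat v_j\hat v_j^\T\Bigr)B_0,\qquad B_0=(W'H_{11}P)^+W'.
\]
Put $\pi_0=N_0n_0/(Nn)$ and $\Xi_k=H_{01}BH_{10}-Z_{00}$. The criterion is $S_k-2\chi_k$, where
\[
S_k=\pi_0^{-1}\|\Sigma_0^{1/2}\Xi_k\|_F^2,\qquad
\chi_k=\pi_0^{-1}\tr(G_{00}^\T\Sigma_0\Xi_k).
\]

\medskip\noindent\emph{Ranks that are too small or too large.} For $k<s$, the Eckart--Young theorem and \eqref{eq:split} give $S_k\ge cd_s^2$.

For any $k$ at which ESA is defined, $B_0H_{11}P=P$. So $B_0G_{11}y=y$ for all $y$ in the range of $P$ with $V_1^\T y=0$. Hence
\[
\|B\|_F^2\ge\|B_0\|_F^2\ge(k-r)/\|G\|^2 .
\]
Let $e$ be a vector of independent noise entries, let $A$ be a fixed matrix, and let $w$ be a fixed vector. By (A1), the variable $\xi=|A^\T e+w|^2$ satisfies $\E\xi\ge\|A\|_F^2$ and $\E\xi^2\le C(\E\xi)^2$. The Paley--Zygmund inequality gives $\Pr(\xi\ge\|A\|_F^2/2)\ge c$. So a sum of $p$ independent variables of this form, with the same $A$, is at least $cp\|A\|_F^2$ except with probability $e^{-cp}$.

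Apply this to the columns of $BH_{10}$, given $H_{11}$. Then apply it to the rows of $\Xi_k$, given $H_{11}$ and $H_{10}$. We get $S_k\ge c\|B\|_F^2$, except with probability $e^{-cn_0}+e^{-cN_0}$. By \eqref{eq:hold} and a union bound, with probability tending to one
\begin{equation}\label{eq:large}
S_k\ge c(k-r)\quad\text{for all }k .
\end{equation}

\medskip\noindent\emph{The cross term.} The block $G_{00}$ is independent of all the $\Xi_k$. Given the other three blocks, $\E\chi_k^4\le CS_k^2/(n\pi_0)^2$. So for $\delta>0$, the conditional probability that $|\chi_k|>\delta(1+S_k)$ for some $k$ is at most
\[
\frac C{\delta^4(n\pi_0)^2}\sum_k\frac1{(1+S_k)^2}.
\]
On the event \eqref{eq:large} the sum is bounded, and $n\pi_0\to\infty$ by \eqref{eq:hold}. Thus the criterion equals $S_k+o(1)(1+S_k)$, uniformly in $k$. This proves the claim about $k<s$ and $k>K$ for both criteria.

\medskip\noindent\emph{The held-in fit.} Fix $k\ge s$. The matrix $\sqrt{n/n_1}\,H_{11}$ has the form studied above. Its frames are $\sqrt{N/N_1}\,U_1$ and $\sqrt{n/n_1}\,V_1$, its weak strengths tend to $a\theta_j$, and its aspect ratio tends to $a\gamma/b$. So $W$ and $W'$ are $I+o(1)$ by Proposition~\ref{prop:var}.

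Put $c_j=DV_1^\T\hat v_j$ and $c_j'=DU_1^\T W\hat u_j$. After rescaling, Lemma~\ref{lem:vec}(a) gives
\begin{equation}\label{eq:strongin}
\sum_{j\le s}\frac{c_jc_j^\T}{\zeta_j^2}\to\frac Ja,\qquad
\sum_{j\le s}\frac{c_j'c_j'^\T}{\zeta_j^2}\to\frac Jb,\qquad
\sum_{j\le s}\frac{c_jc_j'^\T}{\zeta_j}-D\to-D_w .
\end{equation}
For $j>s$, Lemma~\ref{lem:vec}(b) gives $\zeta_j^2\to z$, $c_j\to\alpha\mathbf e_j$ and $c_j'\to\beta\mathbf e_j$. Now $t=\max(\theta_j,\sqrt{\gamma/\rho})$ and
\begin{equation}\label{eq:weakin}
z=\frac{(at+1)(bt+\gamma)}t,\qquad
\alpha^2=\frac{\rho t^2-\gamma}{at+1},\qquad
\beta^2=\frac{\rho t^2-\gamma}{bt+\gamma}.
\end{equation}

Let $\tilde U=W^{-1}\hat U$ and $\check U=W'^2\tilde U(\tilde U^\T W'^2\tilde U)^{-1}$. Then $\check U=\hat U+o(1)$. The reverse order law for pseudo-inverses gives $B_0=\sum_{j\le k}\zeta_j^{-1}\hat v_j\check u_j^\T$.

We have $(\check U-W\hat U)^\T H_{11}P=0$, and $H_{11}(I-P)$ is bounded. So $(\check U-W\hat U)^\T H_{11}=o(1)$. Since $G_{11}$ is bounded, the same holds with $Z_{11}$ in place of $H_{11}$. Therefore $\check c_j:=DU_1^\T\check u_j=c_j'+o(1)$.

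\medskip\noindent\emph{The held-out error.} We can write
\[
\Xi_k=\bigl(U_0,\ G_{01}\hat V\bigr)\,\mathcal M\,\bigl(V_0,\ G_{10}^\T\check U\bigr)^\T,\qquad
\mathcal M=\sum_{j\le k}\frac{\lambda_j}{\zeta_j}\binom{c_j}{\mathbf e_j'}\binom{\check c_j}{\mathbf e_j'}^{\!\T}-\begin{pmatrix}D&0\\0&0\end{pmatrix},
\]
where the $\mathbf e_j'$ are the coordinate vectors of $\mathbb R^k$. For $j\le s$ we have $\lambda_j=1+O(\zeta_j^{-2})$. So replacing these $\lambda_j$ by $1$, and each $\check c_j$ by $c_j'$, changes $\mathcal M$ by $o(1)$. By \eqref{eq:strongin} and \eqref{eq:weakin}, $\mathcal M=O(1)$.

The blocks $G_{01}$ and $G_{10}$ are independent of $\hat V$ and $\check U$. Chebyshev's inequality and \eqref{eq:split} give
\begin{align*}
\tfrac N{N_0}\,(U_0,\ G_{01}\hat V)^\T\Sigma_0(U_0,\ G_{01}\hat V)&=\diag(U^\T\Sigma U,\ \gamma I)+o(1),\\
\tfrac n{n_0}\,(V_0,\ G_{10}^\T\check U)^\T(V_0,\ G_{10}^\T\check U)&=I+o(1).
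\end{align*}
Hence $S_k=\tr\bigl(\diag(U^\T\Sigma U,\gamma I)\,\mathcal M\mathcal M^\T\bigr)+o(1)$. The upper left block of $\mathcal M\mathcal M^\T$ is asymptotically diagonal, so only the diagonal of $U^\T\Sigma U$ contributes.

By \eqref{eq:strongin}, the strong factors contribute $\sum_{j\le s}(\tau_j/a+\gamma/b)$. A weak factor with $j>k$ contributes $\tau_j\theta_j$. For $s<j\le k$, let $\lambda=\lim\lambda_j$. The contribution of component $j$ is
\[
\tau_j\Bigl(\frac{\lambda\alpha\beta}{\sqrt z}-\sqrt{\theta_j}\Bigr)^2+\frac{\lambda^2(\tau_j\alpha^2+\gamma\beta^2+\gamma)}z .
\]
By \eqref{eq:weakin}, $\sqrt{\theta_jz}\,\alpha\beta=\rho t^2-\gamma$ and $\beta^2+1=bt(at+1)/(bt+\gamma)$. The contribution therefore equals $\tau_j\theta_j$ plus
\begin{equation}\label{eq:incr}
\frac1z\Bigl\{\lambda^2\,\frac{bt}{bt+\gamma}\bigl[\tau_j(\rho t^2-\gamma)+\gamma(at+1)\bigr]-2\lambda\tau_j(\rho t^2-\gamma)\Bigr\}.
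\end{equation}
With $\lambda=1$, this is $\Delta_{ab}(\theta_j,\tau_j)$. Theorem~\ref{thm:cv} follows.

For the inflated prediction with $a=b=1$, we have $\hat\theta_j\to t$, so $\lambda=z/t$. Then \eqref{eq:incr} equals
\[
\frac{(t+1)\bigl[\tau_j(t^2-\gamma)+\gamma(t+1)\bigr]-2\tau_jt(t^2-\gamma)}{t^2}=\Delta(\theta_j,\tau_j).
\]
So $\widetilde\CV(k)\to\ell(k)$ for each fixed $k\ge s$. Ranks $k<s$ and $k>K$ have already been excluded, so $\tilde k$ minimizes $\ell$ with probability tending to one. Theorem~\ref{thm:fix} now follows from Theorem~\ref{thm:loss}. \qed

\begin{thebibliography}{99}\small
\bibitem{BS} Z. D. Bai and J. W. Silverstein. No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 26:316--345, 1998.
\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111:120--135, 2012.
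\bibitem{DLS} E. Dobriban, W. Leeb and A. Singer. PCA from noisy, linearly reduced data: the diagonal case. arXiv:1611.10333, 2016.
\bibitem{DGR} D. Donoho, M. Gavish and E. Romanov. ScreeNOT: exact MSE-optimal singular value thresholding in correlated noise. \emph{Ann. Statist.} 51:122--148, 2023.
\bibitem{EK} N. El Karoui. Tracy--Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. \emph{Ann. Probab.} 35:663--714, 2007.
\bibitem{GD} M. Gavish and D. L. Donoho. The optimal hard threshold for singular values is $4/\sqrt3$. \emph{IEEE Trans. Inform. Theory} 60:5040--5053, 2014.
\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169:257--352, 2017.
\bibitem{LK} B. Landa and Y. Kluger. The Dyson equalizer: adaptive noise stabilization for low-rank signal detection and recovery. \emph{Inf. Inference} 14, 2025.
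\bibitem{Landa} B. Landa, F. Strino, F. Parisi, R. Li and Y. Kluger. Blind noise equalization for large data matrices under general variance profiles. arXiv:2611.08784, 2026.
\bibitem{LZW} S. Lee, F. Zou and F. A. Wright. Convergence and prediction of principal component scores in high-dimensional settings. \emph{Ann. Statist.} 38:3605--3629, 2010.
\bibitem{Leeb} W. Leeb. Matrix denoising for weighted loss functions and heterogeneous signals. \emph{SIAM J. Math. Data Sci.} 3:987--1012, 2021.
\bibitem{LR} W. Leeb and E. Romanov. Optimal spectral shrinkage and PCA with heteroscedastic noise. \emph{IEEE Trans. Inform. Theory} 67:3009--3037, 2021.
\bibitem{Ona} A. Onatski. Asymptotic analysis of the squared estimation error in misspecified factor models. \emph{J. Econometrics} 186:388--406, 2015.
\bibitem{OP} A. B. Owen and P. O. Perry. Bi-cross-validation of the SVD and the nonnegative matrix factorization. \emph{Ann. Appl. Stat.} 3:564--594, 2009.
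\bibitem{OW} A. B. Owen and J. Wang. Bi-cross-validation for factor analysis. arXiv:1503.03515, 2015.
\bibitem{Perry} P. O. Perry. \emph{Cross-validation for unsupervised learning}. PhD thesis, Stanford University, 2009. arXiv:0909.3052.
\bibitem{SC} J. W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54:295--309, 1995.
\bibitem{YBK} Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probab. Theory Related Fields} 78:509--521, 1988.
\bibitem{ZXZ} X. Zeng, Y. Xia and L. Zhang. Double cross validation for the number of factors in approximate factor models. arXiv:1907.01670, 2019.
\end{thebibliography}

\end{document}
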